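\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\N{{\cal N}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\id{{\rm id}}

\begin{document}

\title{\bf The coding theorem for stationary quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical, entanglement-assisted and quantum capacities of every stationary channel between quantum lattice systems are expressed in terms of mean entropies. No forgetfulness, causality or ergodicity is assumed.
\end{abstract}

\section{Introduction}

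Shannon's coding theorem was extended to a wide class of channels with memory by Gray and Ornstein~\cite{GO}. Suppose that a stationary channel is totally ergodic, and that the inputs outside a long block have little effect, in the $\bar d$-distance, on the output in the block. Then the capacity is the supremum of the mutual information rates. Without ergodicity the rate is replaced by a quantile of the rates of the ergodic components~\cite{K1,GO}. Transmission over weakly continuous channels was studied in~\cite{K2}.

For quantum channels such theorems are known in special cases. Kretschmann and Werner~\cite{KW} treated forgetful channels, by comparison with memoryless ones, and Datta and Dorlas~\cite{DD} found the classical capacity for Markovian noise. Bjelakovi\'c and Boche~\cite{BB} found it for causal ergodic channels with classical input and decaying memory, and for a class of output mixing quantum channels. They left open the extension to ergodic quantum channels, and pointed to the lack of a quantum version of $\bar d$-continuity. The information spectrum formulas of \cite{HN,BD,TO} apply to any sequence of channels, but do not identify the capacity with an entropy rate. The recent papers \cite{GDPL,YBD,RGLEL} concern perturbations of a memoryless channel.

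We prove the coding theorem for every unital completely positive map between quasi-local algebras over $\Z^\nu$ which commutes with translations. Its three capacities are given by one quantile formula. In the totally ergodic case they are the suprema of the rates of the Holevo, mutual and coherent information. The main tool is a conditional version of the quantum McMillan theorem of~\cite{BKSS}, which provides a test on a block of fixed size. Such a test hardly depends on distant inputs, however long the memory is.

These results are proved in Section~\ref{s2}, where a code is allowed to depend on the inputs outside the block or, equivalently, to use shared randomness. In Section~\ref{s3} we show that neither is needed if the channel is continuous in the quantum Wasserstein distance. This is the quantum counterpart of the Gray--Ornstein theorem. An example shows that it fails without the continuity assumption.

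\section{The Coding Theorem}\label{s2}

Let $A=\C^d$ and $B$ be finite dimensional Hilbert spaces, and let $\A$ and $\B$ be the quasi-local C$^*$-algebras over $\Z^\nu$ with these spaces at each site. A {\it stationary channel} is a unital completely positive map $\Lambda\colon\B\to\A$ commuting with translations. Put $V_n=\{0,\dots,n-1\}^\nu$. Each state $\eta$ of the input sites outside $V_n$ defines a channel from $A^{V_n}$ to $B^{V_n}$,
$$
\Lambda_{n,\eta}(\rho)=(\rho\otimes\eta)\circ\Lambda|_{\B_{V_n}}.
$$
In finite dimensions we identify states with density matrices and let channels act on them. Logarithms are natural.

There are three kinds of codes of size $M$ for a channel $\N$. A {\it classical} code consists of input states $\rho_1,\dots,\rho_M$ and a measurement $\{D_u\}$ on the output. An {\it assisted} code consists of a state $\chi$ on a finite dimensional space $R'\otimes A'$, channels $\E_1,\dots,\E_M$ from $A'$ to the input, and a measurement $\{D_u\}$ on $R'$ and the output. In both cases the {\it error} is the maximum, and the {\it mean error} the average, of the probabilities of wrong decoding. A {\it quantum} code consists of channels $\E$ from $\C^M$ and $\D$ to $\C^M$. Its error is the maximum of $1-\langle\phi,\D\N\E(|\phi\rangle\langle\phi|)\phi\rangle$ over unit vectors $\phi$, and its mean error is one minus the entanglement fidelity.

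The mean error is at most $3/2$ times the error, and a code with mean error $\eps$ has a subcode of size at least $M/2$ with error at most $2\eps$; see~\cite{BKN}. The subcode is obtained by removing the worst message, or the worst unit vector, $[M/2]$ times. This works also if $\D$ decreases the trace.

A rate $r$ is {\it achievable} if for every $\eps>0$, all large $n$ and every $\eta$ there is a code for $\Lambda_{n,\eta}$ of size at least $e^{n^\nu r}$ with error at most $\eps$. The supremum of the achievable rates is the {\it capacity} of the given kind. The quantum capacity is at most $\log d$, since a map of $\C^M$ factoring through $A^{V_n}$ has entanglement fidelity at most $d^{n^\nu}/M$.

A {\it source} is a state $\psi$ on $R\otimes A^{V_m}$, for some $m$ and some finite dimensional $R$. For classical codes we require $R$ to be classical, and use only diagonal operators on it. For quantum codes we require $\dim R\le d^{m^\nu}$. Put
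$$
(w,\kappa)=\begin{cases}(\psi_R,\,S(\psi_R))&\text{for classical and assisted codes,}\\ (1,\,0)&\text{for quantum codes.}\end{cases}
$$
If $\sigma$ is a state of $R$ and an output system with $\sigma_R=\psi_R$, set
$$
I(\sigma)=\kappa+S(\sigma_B)-S(\sigma)=S(\sigma\,\|\,w\otimes\sigma_B).
$$
According to the kind, this is the Holevo, mutual or coherent information.

Tile the lattice by translates of $V_m$, put a copy of $\psi$ on each tile and apply $\id\otimes\Lambda$. The result is an invariant state $\omega_\psi$ of the lattice system whose sites are the tiles, with site space $R\otimes B^{V_m}$. Let $\mu_\psi$ be the measure giving its ergodic decomposition. Denote the mean entropy per tile by $s$, and for an invariant state $\theta$ of this system put
$$
\iota_\psi(\theta)=m^{-\nu}\big(\kappa+s(\theta_B)-s(\theta)\big).
$$

\begin{theorem}\label{main}
For every stationary channel $\Lambda$ and each of the three kinds of codes, the capacity is equal to
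$$
I^*=\inf_{\lambda>0}\ \sup\{r\mid \mu_\psi(\iota_\psi\le r)\le\lambda\ \text{ for some source }\psi\}.
$$
\end{theorem}

We recall some facts on invariant states, see~\cite{BR}. Mean entropy is affine and upper semicontinuous, so it commutes with barycenters. The restriction of an ergodic state to an invariant subalgebra is ergodic. Product states are ergodic, so for $\mu_\psi$-almost all $\theta$ the state $\theta_R$ is the product of copies of $\psi_R$. By strong subadditivity $I$ is superadditive for product sources. In particular, for almost all $\theta$ and for $\theta=\omega_\psi$,
\begin{equation}\label{super}
m^\nu\iota_\psi(\theta)\ge I(\theta|_{\text{one tile}}).
\end{equation}
From the quantum McMillan theorem \cite[Proposition~2.1]{BKSS} we need the following. If $\theta$ is ergodic, $b<s(\theta)$ and $q_k$ are projections in the algebra of $V_k$, then
\begin{equation}\label{mc}
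\tr q_k\le e^{k^\nu b}\ \text{ for all }k\quad\Longrightarrow\quad\theta(q_k)\to0.
\end{equation}

By a {\it test} we mean an operator $t$ with $0\le t\le1$. For a projection $\pi$ and $x\ge0$ we have $\pi x\pi\le2x+2(1-\pi)x(1-\pi)$, whence
\begin{equation}\label{cut}
1-\pi t\pi\le2(1-t)+3(1-\pi).
\end{equation}

The direct part of the theorem rests on the next proposition. An unconditional McMillan theorem for non-ergodic states was given in~\cite{BDK}. We obtain the upper tail bound from the lower one and the value of the mean, as in \cite[Lemma~2.4]{NS}.

\begin{proposition}\label{cond}
Let $\omega=\int\theta\,d\mu(\theta)$ be the ergodic decomposition of an invariant state of a lattice system with site space $R\otimes B$. Suppose that $s(\theta)-s(\theta_B)<h$ outside a set of measure at most $\lambda$. Then for every $\gamma>0$ and all large $k$ there is a test $t$ in the algebra of $V_k$ such that
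$$
\omega(1-t)\le\lambda+\gamma,\qquad \tr_Rt\le e^{k^\nu(h+\gamma)}\,1.
$$
\end{proposition}

\begin{proof}
Put $\delta=\gamma/6$, which we may assume to be less than $1$. Divide the set where $s(\theta)-s(\theta_B)<h$ into finitely many Borel sets $\Theta_j$ on which $a_j\le s(\theta)<a_j+\delta^2$, and discard those of measure zero. Let $\omega_j$ be the barycenter of the normalized restriction of $\mu$ to $\Theta_j$. Fix $j$ and write $a=a_j$.

Let $\rho$ be the density of $\omega_j$ on $V_k$, and consider $Y=-k^{-\nu}\log\rho\ge0$ as a random variable in the state $\omega_j$. The spectral projection $\{Y<a-\delta^2\}$ has trace at most $e^{k^\nu(a-\delta^2)}$. By (\ref{mc}) and dominated convergence its probability tends to zero. On the other hand ${\mathbb E}Y\to s(\omega_j)\le a+\delta^2$. Hence
$$
{\mathbb E}(Y-a+\delta^2)_+\le2\delta^2+o(1).
$$
By Markov's inequality, for large $k$ the spectral projection $p=\{Y\le a+\delta\}$ satisfies
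$$
\omega_j(1-p)\le2\delta,\qquad\tr p\le e^{k^\nu(a+\delta)}.
$$

Let $\pi$ be the spectral projection of the operator $\tr_Rp$ on $B^{V_k}$ for the interval $[0,e^{k^\nu(h+2\delta)}]$. Then $\tr(1-\pi)\le e^{k^\nu(a-h-\delta)}$. For $\theta\in\Theta_j$ the state $\theta_B$ is ergodic and $s(\theta_B)>a-h$. So (\ref{mc}) gives $\omega_j(1-\pi)\to0$. By (\ref{cut}), for large $k$ the test $t_j=\pi p\pi$ satisfies
$$
\omega_j(1-t_j)\le5\delta,\qquad\tr_Rt_j\le e^{k^\nu(h+2\delta)}.
$$

Now put $x=\sum_jt_j$ and $t=x(x+\delta)^{-1}$. By operator monotonicity $t\ge t_j(t_j+\delta)^{-1}\ge t_j/(1+\delta)$. Thus $\omega_j(1-t)\le6\delta$ for all $j$, and $\omega(1-t)\le\lambda+\gamma$. Since $t\le x/\delta$ and the number of the sets $\Theta_j$ does not depend on $k$, the bound on $\tr_Rt$ holds for large $k$.
\end{proof}

Let $\psi$ be a source with tile $V_m$. The cube $V_n$ contains $J=[n/m]^\nu$ tiles. Put $\psi$ on each of them and a fixed state on the other sites of $V_n$, and apply $\id\otimes\Lambda_{n,\eta}$. Denote by $\sigma_\eta$ the resulting state of these $J$ tiles.

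\begin{lemma}\label{loc}
Let $b$ be an operator on $R\otimes B^{V_m}$ and $b_z$ its copy on the tile $z$. Then
$$
\lim_{n\to\infty}\ \sup_\eta\ \frac1J\sum_z|\sigma_\eta(b_z)-\omega_\psi(b)|=0.
$$
\end{lemma}

\begin{proof}
The element $(\id\otimes\Lambda)(b)$ is within $\eps$ in norm of a local element. For all but $o(J)$ tiles the translate of this local element is supported on the $J$ tiles, and then the corresponding summand is at most $2\eps$.
\end{proof}

The next lemma turns tests into codes by known one-shot methods: those of \cite{HN,AJW} for classical and assisted codes, and decoupling for quantum codes. Note that $\tr_R(wT)$ is positive for positive $T$.

\begin{lemma}\label{shot}
Let $\psi$ be a source, $\N$ a channel and $\sigma=(\id\otimes\N)(\psi)$. Suppose a test $T$ satisfies $\sigma(1-T)\le\eps\le1/2$ and $\tr_R(wT)\le\beta1$. If $M\beta\le\eps$, then there is a code for $\N$ of the corresponding kind, of size $M$ and with mean error at most $20\sqrt\eps$.
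\end{lemma}

\begin{proof}
For an assisted code, share $M$ copies of $\psi$, the receiver holding $R_1,\dots,R_M$. To send $u$, transmit the input part of the $u$-th copy. Let $T_u$ be $T$ acting on $R_u$ and the output. Put $X=\sum_uT_u$ and $D_u=X^{-1/2}T_uX^{-1/2}$. By \cite[Lemma~2]{HN},
$$
1-D_u\le2(1-T_u)+4\sum_{v\ne u}T_v.
$$
If $u$ is sent and $v\ne u$, the state of $R_v$ and the output is $w\otimes\sigma_B$, so $T_v$ has expectation at most $\beta$. The error is thus at most $6\eps$. If $R$ is classical, this is a random classical code, and one of its realizations has mean error at most $6\eps$.

In the quantum case let $\xi_0\in R\otimes A\otimes F$ purify $\psi$, with $\dim F\ge M$; here $A$ and $B$ denote the input and output of $\N$. Let $W\colon A\to B\otimes E'$ be a Stinespring isometry of $\N$. Put $E=E'\otimes F$, $\phi=W\xi_0$ and $\phi'=T^{1/2}\phi$. Then $\|\phi-\phi'\|^2\le\sigma(1-T)\le\eps$. We claim that the reduced states satisfy
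\begin{equation}\label{hmin}
\phi'_{RE}\le\beta\,1\otimes\phi_E.
\end{equation}
Write $\phi=\sum_e\sqrt{p_e}\,\phi_e\otimes e$, where $e$ runs through an eigenbasis of $\phi_E$ and the vectors $\phi_e$ with $p_e>0$ are orthonormal. Let $b\in B$ be a unit vector and define $G\colon R\to R\otimes B$ by $Gx=T^{1/2}(x\otimes b)$. Its squared Hilbert--Schmidt norm is $\langle b,(\tr_RT)b\rangle\le\beta$. For $v=\sum_ev_e\otimes e\in R\otimes E$ we get
$$
|\langle v\otimes b,\phi'\rangle|^2=\Big|\sum_e\sqrt{p_e}\,\langle v_e,G^*\phi_e\rangle\Big|^2\le\beta\sum_ep_e\|v_e\|^2.
$$
The supremum of the left side over $b$ is $\langle v,\phi'_{RE}v\rangle$. This proves (\ref{hmin}). Taking traces gives $1-\eps\le\beta\dim R$, so $M\le\dim R$.

Let $P\colon R\to\C^M$ be a Haar distributed coisometry multiplied by $(\dim R/M)^{1/2}$. By the decoupling theorem \cite[Theorem~3.3]{DBWR}, (\ref{hmin}) implies
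$$
{\mathbb E}\,\|P\phi'_{RE}P^*-M^{-1}1\otimes\phi'_E\|_1\le\sqrt{M\beta}.
$$
Since ${\mathbb E}P^*P=1$ and $\|\phi_{RE}-\phi'_{RE}\|_1\le2\sqrt\eps$, there is a $P$ with
$$
\|P\phi_{RE}P^*-M^{-1}1\otimes\phi_E\|_1\le\delta:=5\sqrt\eps.
$$
Put $\xi=P\xi_0$, and let $\Phi\in\C^M\otimes\C^M$ be maximally entangled. By Uhlmann's theorem and the Powers--St{\o}rmer inequality there are isometries $U\colon\C^M\to A\otimes F$ and $U'\colon B\to\C^M\otimes B'$ and a unit vector $\chi$ such that
$$
\|\xi-(1\otimes U)\Phi\|\le\sqrt\delta,\qquad\|U'W\xi-\Phi\otimes\chi\|\le\sqrt\delta.
$$
The encoder and decoder with Stinespring isometries $U$ and $U'$ therefore have mean error at most $4\delta$.
\end{proof}

Conversely, a code $c$ of size $M$ on $V_n$ defines a state $\psi_c$ and a test $t_c$. For a classical code,
$$
\psi_c=\frac1M\sum_u|u\rangle\langle u|\otimes\rho_u,\qquad t_c=\sum_u|u\rangle\langle u|\otimes D_u.
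$$
For an assisted code we replace $\rho_u$ by $(\id\otimes\E_u)(\chi)$ and include $R'$ in $R$. For a quantum code, $\psi_c=(\id\otimes\E)(|\Phi\rangle\langle\Phi|)$ and $t_c=(\id\otimes\D^*)(|\Phi\rangle\langle\Phi|)$; this is a source if $M\le d^{n^\nu}$. In every case the mean error is the expectation of $1-t_c$, and
\begin{equation}\label{tc}
\tr_R(wt_c)=M^{-1}1,\qquad\tr w\le M.
\end{equation}

\begin{lemma}\label{array}
Fix $n$, $M$ and the kind of code. Suppose that for every $\eta$ there is a code of size $M$ for $\Lambda_{n,\eta}$ with mean error at most $\eps$. Then

{\rm(i)} there is a finitely supported probability distribution on such codes whose expected mean error is less than $2\eps$ for every $\eta$;

{\rm(ii)} there are $L$ and codes $c(z)$, $z\in V_L$, placed on the cells $V_n+nz$, such that the state $\psi=\bigotimes_z\psi_{c(z)}$ with tile $V_{Ln}$ satisfies
$$
L^{-\nu}\sum_{z\in V_L}\omega_\psi(1-t_{c(z)})\le4\eps.
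$$
\end{lemma}

\begin{proof}
(i) Apply $\psi_c\otimes\id$ to $(\id\otimes\Lambda)(1-t_c)$. This gives a positive element $G_c$ of the input algebra outside $V_n$, and the mean error of $c$ is $\eta(G_c)$. If the convex hull of the $G_c$ did not meet the open convex set $\{G=G^*\mid G<2\eps\}$, the Hahn--Banach theorem would give a state $\eta$ with $\eta(G_c)\ge2\eps$ for all $c$. So $\|\sum_cp_cG_c\|<2\eps$ for some finitely supported distribution $p$.

(ii) For $c$ in the support of $p$ choose a local self-adjoint $G'_c$, supported outside $V_n$, with $\|G_c-G'_c\|\le\eps$. Take $L$ so large that these supports meet no translate of $V_n$ by an element of $Ln\Z^\nu$. Choose the codes $c(z)$, $z\in V_L$, independently with distribution $p$, and repeat them periodically. Let $\eta_z$ be the resulting input state outside the cell $z$, translated back to the origin. Then $\omega_\psi(1-t_{c(z)})=\eta_z(G_{c(z)})$. The restriction of $\eta_z$ to the supports of the $G'_c$ is independent of $c(z)$. Hence
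$$
{\mathbb E}\,\eta_z(G_{c(z)})\le\Big\|\sum_cp_cG'_c\Big\|+\eps\le4\eps,
$$
and some choice of the codes has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The source with $R=\C$ shows that $I^*\ge0$. Let $0<r<r_1<r_2<r_3<I^*$. Take $\lambda>0$ so small that $6\sqrt\lambda\le1/2$ and
$$
r':=(1-\sqrt\lambda)r_2-\sqrt\lambda\log d>r_1,
$$
and choose a source with $\mu_\psi(\iota_\psi\le r_3)\le\lambda$. Apply Proposition~\ref{cond} to $\omega_\psi$ with $h=\kappa-m^\nu r_3$ and $\gamma<\min(\lambda,(r_3-r_2)/2)$. For large $k$ we get a test $t$ on $k^\nu$ tiles with $\omega_\psi(1-t)\le2\lambda$ and $\tr_Rt\le e^{k^\nu(h+\gamma)}$.

Let $\pi$ be the spectral projection of $w^{\otimes k^\nu}$ for the interval $[0,e^{-k^\nu(\kappa-\gamma)}]$. In the quantum case $\pi=1$, and otherwise $\omega_\psi(\pi)\to1$ by the law of large numbers. Replace $t$ by $\pi t\pi$, $\psi$ by $\psi^{\otimes k^\nu}$ and $m$ by $km$. By (\ref{cut}) we then have a test on one tile with
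$$
\omega_\psi(1-t)\le5\lambda,\qquad\tr_R(wt)\le e^{-m^\nu r_2}.
$$
Taking $k$ large we may also suppose that $r'-m^{-\nu}\log2>r_1$.

By Lemma~\ref{loc}, for large $n$ and every $\eta$ we have $\sum_z\sigma_\eta(1-t_z)\le6\lambda J$. Put
$$
T=\sum_{|Z|\le\sqrt\lambda J}\ \prod_{z\in Z}(1-t_z)\prod_{z\notin Z}t_z,
$$
where $Z$ runs over sets of tiles in $V_n$. This test accepts when at most $\sqrt\lambda J$ of the tests $t_z$ fail. By Markov's inequality $\sigma_\eta(1-T)\le6\sqrt\lambda$. Since $\tr_R(w(1-t))\le\tr w\le d^{m^\nu}$, for large $n$ we have
$$
\tr_R(w^{\otimes J}T)\le2^Je^{-Jm^\nu r'}\le e^{-n^\nu r_1}.
$$
Lemma~\ref{shot} gives a code for $\Lambda_{n,\eta}$ of size $2\lceil e^{n^\nu r}\rceil$ with mean error at most $20(6\sqrt\lambda)^{1/2}$. Passing to a subcode and letting $\lambda\to0$, we see that $r$ is achievable.

For the converse let $r>0$ be less than the capacity, and let $0<\eps<1/16$. For large $n$ the hypothesis of Lemma~\ref{array} holds with $M=\lceil e^{n^\nu r}\rceil$, and in the quantum case $M\le d^{n^\nu}$. Let $\psi$ be the source in part (ii) of that lemma. For an ergodic component $\theta$ of $\omega_\psi$, let $\theta_z$ be its restriction to the cell $z$ and the reference system of that cell. Put $p_z=\theta(t_{c(z)})$. Monotonicity of relative entropy under the measurement $\{t_{c(z)},1-t_{c(z)}\}$ and (\ref{tc}) give
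$$
I(\theta_z)\ge p_z\log M-(1-p_z)\log M-\log2.
$$
Let $e(\theta)$ be the average of $1-p_z$ over $z\in V_L$. By (\ref{super}) and superadditivity,
$$
\iota_\psi(\theta)\ge n^{-\nu}\big((1-2e(\theta))\log M-\log2\big).
$$
Since $\int e\,d\mu_\psi\le4\eps$, outside a set of measure at most $2\sqrt\eps$ we have
$$
\iota_\psi\ge(1-4\sqrt\eps)r-n^{-\nu}\log2.
$$
As $\eps$ can be arbitrarily small and $n$ arbitrarily large, $I^*\ge r$.
\end{proof}

Call $\Lambda$ {\it totally ergodic} if $\omega_\psi$ is ergodic for every source $\psi$. For such channels the formula takes the form familiar from the memoryless case.

\begin{theorem}\label{erg}
If $\Lambda$ is totally ergodic, then the capacity of each kind is
$$
\sup_\psi\iota_\psi(\omega_\psi)=\lim_{n\to\infty}n^{-\nu}\sup_\psi\inf_\eta I\big((\id\otimes\Lambda_{n,\eta})(\psi)\big),
$$
where on the right $\psi$ runs over the sources with tile $V_n$.
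\end{theorem}

\begin{proof}
The left side is $I^*$, since each $\mu_\psi$ is a point mass. The restriction of $\omega_\psi$ to one tile $V_n$ is $(\id\otimes\Lambda_{n,\eta})(\psi)$, where $\eta$ is the product of the input marginals of the other copies of $\psi$. So by (\ref{super}) each term of the sequence is at most $I^*$.

Conversely, let $\psi$ be any source and $\eps>0$. Replacing $\psi$ by a tensor power, we may suppose that $m^{-\nu}I(\omega_\psi|_{\text{one tile}})\ge\iota_\psi(\omega_\psi)-\eps$. By superadditivity, Lemma~\ref{loc} and continuity of $I$ on one tile,
$$
\liminf_{n\to\infty}n^{-\nu}\inf_\eta I(\sigma_\eta)\ge\iota_\psi(\omega_\psi)-\eps.
$$
Including the remaining output sites of $V_n$ can only increase $I$.
\end{proof}

\begin{remarks}
(i) By Lemma~\ref{array}(i), the capacities do not change if we forbid codes to depend on $\eta$, but allow shared randomness and use the mean error. For assisted codes the randomness can be included in the state $\chi$.

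(ii) Suppose $\id\otimes\Lambda$ preserves ergodicity whenever a finite dimensional reference system is added at each site. This is the quantum form of the condition in~\cite{BB} that ergodic inputs give ergodic input-output states. Then $\Lambda$ is totally ergodic. Indeed, mark the corners of the tiles in the reference system and average the periodic input over translations. The average is ergodic, and the marks separate the translates of $\omega_\psi$. So a nontrivial decomposition of $\omega_\psi$ would give one of the averaged output.

(iii) Let the spins interact for some time with a lattice environment through a translation invariant finite range Hamiltonian. If the initial state of the environment is ergodic for every subgroup $m\Z^\nu$, then the resulting channel is totally ergodic. Indeed, the product of a mixing and an ergodic state is ergodic, and $\omega_\psi$ is the pullback of such a product under an equivariant homomorphism. No decay of correlations is needed here.
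\end{remarks}

\section{Uniform Codes}\label{s3}

We now ask when a single deterministic code, classical or quantum, works for all $\eta$.

Following~\cite{DMTL}, for a self-adjoint operator $H$ on $N$ sites put
$$
\|H\|_L=2\max_x\min_{H'}\|H-H'\|,
$$
where $H'$ is self-adjoint and acts trivially on the site $x$. The Wasserstein distance is
$$
\|\rho-\sigma\|_{W_1}=\max\{\tr H(\rho-\sigma)\mid\|H\|_L\le1\}.
$$
Averaging $H$ over the unitaries of $j$ sites changes it by at most $j\|H\|_L$. By \cite[Theorem~9.1]{DT},
\begin{equation}\label{ent}
|S(\rho)-S(\sigma)|\le N\,g\big(\|\rho-\sigma\|_{W_1}/N\big),
\end{equation}
where $g$ depends only on the site dimension and $g(x)\to0$ as $x\to0$.

Call $\Lambda$ {\it $W_1$-continuous} if
$$
\sup_{\rho,\eta,\eta'}\|\Lambda_{n,\eta}(\rho)-\Lambda_{n,\eta'}(\rho)\|_{W_1}=o(n^\nu).
$$
For classical channels this is $\bar d$-continuity. The same distance between channels is used in~\cite{GDPL}. The condition holds if, after a boundary layer of width $o(n)$ is discarded, the output depends on $\eta$ only by $o(1)$ in trace norm, uniformly in $\rho$. So it covers the channels with decaying input memory of~\cite{BB}, the stationary channels defined by the forgetful channels of~\cite{KW} and, by the Lieb--Robinson bound, those of the last remark.

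\begin{theorem}\label{unif}
Let $\Lambda$ be $W_1$-continuous, and consider classical or quantum codes.

{\rm(i)} Every rate below $I^*$ is achieved by codes which do not depend on $\eta$.

{\rm(ii)} For no sequence $\{\eta_n\}$ can a rate above $I^*$ be achieved for the channels $\Lambda_{n,\eta_n}$.
\end{theorem}

We shall use enlargements of subspaces as in~\cite{OW}, and an outer Gilbert--Varshamov code, as is done in~\cite{YBD} for perturbed memoryless channels. For a unit vector $\phi$ of $N$ qubits, let $P_j(\phi)$ be the projection onto the span of the vectors $O\phi$, where $O$ acts on at most $j$ qubits.

\begin{lemma}\label{dist}
The operator $H=\sum_{j=0}^{\ell-1}(1-P_j(\phi))$ satisfies $\|H\|_L\le1$.
\end{lemma}

\begin{proof}
Write $P_j=P_j(\phi)$ and fix a qubit $x$. Let $Q_j$ project onto the smallest subspace which contains the range of $P_j$ and is invariant under the operators on $x$. Then $Q_j$ acts trivially on $x$, and $P_j\le Q_j\le P_{j+1}$. Hence
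$$
0\le H-\sum_{j<\ell}(1-Q_j)\le\sum_{j<\ell}(P_{j+1}-P_j)\le1.
$$
So $H$ is within $1/2$ of an operator acting trivially on $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unif}]
(i) Consider quantum codes first. Let $0<r<I^*$ and let $\eps>0$ be small. By Theorem~\ref{main} we can apply Lemma~\ref{array}(ii) to cells of some side $n_0$, with $M=2^a\ge e^{n_0^\nu r}$. Use this periodic array of codes on all complete periods in $V_n$, and put a fixed state on the other sites. Let $\E$ and $\D$ be the products of the encoders and of the decoders. Then $\Gamma_\eta=\D\Lambda_{n,\eta}\E$ is a channel on $N$ qubits, where $N\log2\ge(1-o(1))n^\nu r$.

Fix $\eta_0$. Averaging $\Gamma_{\eta_0}$ over conjugations by Pauli operators gives a channel which applies a random Pauli operator. The probability that this operator is nontrivial on the $a$ qubits of a cell is the mean error of that cell. By Lemma~\ref{loc} its expected weight is therefore at most $5\eps N$ for large $n$. Put $\ell_0=[\eps^{2/3}N]$ and $\ell=\lceil\eps^{1/3}N\rceil$. The weight exceeds $\ell_0$ with probability at most $5\eps^{1/3}$.

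By the quantum Gilbert--Varshamov bound~\cite{CRSS}, for large $N$ there is a code space $K$ of distance greater than $2\ell$ with $\log_2\dim K\ge(1-f(\eps))N$, where $f(\eps)\to0$ as $\eps\to0$. By~\cite{KL}, for $j\le\ell$ the span of the images of $K$ under errors of weight at most $j$ has the form $K\otimes S_j$, and $P_j(\phi)=|\phi\rangle\langle\phi|\otimes1_{S_j}$ for $\phi\in K$. Let ${\cal R}_j$ be compression to this span followed by the trace over $S_j$. Then
$$
\langle\phi,{\cal R}_j(\rho)\phi\rangle=\tr\rho P_j(\phi).
$$
The averaged channel followed by ${\cal R}_{\ell_0}$ has entanglement fidelity at least $1-5\eps^{1/3}$ on $K$. After replacing $K$ by its image under a suitable Pauli operator, the same is true of $\Gamma_{\eta_0}$ itself. So there is a subspace $K'\subset K$ of at least half the dimension such that
$$
\tr\Gamma_{\eta_0}(\phi)(1-P_{\ell_0}(\phi))\le10\eps^{1/3}
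$$
for all unit vectors $\phi\in K'$. Here we write $\phi$ also for its density matrix.

Let $H$ be the operator of Lemma~\ref{dist} for such a $\phi$. Then
$$
\ell(1-P_\ell(\phi))\le H\le\ell_0+\ell(1-P_{\ell_0}(\phi)).
$$
The operator $H$ is within $a$ of one which acts trivially on a given cell, so $\|\D^*(H)\|_L\le2a$. As $a$ does not depend on $n$, $W_1$-continuity gives $\tr H(\Gamma_\eta(\phi)-\Gamma_{\eta_0}(\phi))=o(N)$ uniformly in $\phi$ and $\eta$. Hence for large $n$
$$
\tr\Gamma_\eta(\phi)(1-P_\ell(\phi))\le\ell_0/\ell+10\eps^{1/3}+o(1)\le12\eps^{1/3}.
$$
Thus $K'$, the encoder $\E$ and the decoder ${\cal R}_\ell\D$, completed to a channel into $K'$, form a code with error at most $12\eps^{1/3}$ for all $\eta$. Its rate is at least $(1-f(\eps))r-o(1)$.

For classical codes the argument is the same with bits in place of qubits. The Pauli operators are replaced by translations of $\{0,1\}^N$, and $K$ by a binary Gilbert--Varshamov code. The vectors $\phi$ are its codewords, and $P_j(\phi)$ is the indicator of a Hamming ball.

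(ii) Suppose there are codes $c$ for $\Lambda_{n,\eta_n}$ of size $M=\lceil e^{n^\nu r}\rceil$ with error tending to zero. Decreasing $r$ by an arbitrarily small amount, we may assume in the quantum case that $M\le d^{n^\nu}$. Let $Z$ be the message in the classical case, and the outcome of measuring $R$ in an orthonormal basis in the quantum case. With $\rho_u$ the output given $Z=u$, we have
$$
S(Z|B)=\log M-S\Big(\frac1M\sum_u\rho_u\Big)+\frac1M\sum_uS(\rho_u).
$$
For $\eta_n$ this is $o(n^\nu)$ by Fano's inequality. By (\ref{ent}) it is then $o(n^\nu)$ uniformly in $\eta$. In the quantum case apply this to two mutually unbiased bases, with outcomes $Z$ and $X$, and use the uncertainty relation
$$
S(Z|B)+S(X|B)\ge\log M+S(R|B)
$$
of~\cite{BCCRR}. In both cases we get $I((\id\otimes\Lambda_{n,\eta})(\psi_c))\ge\log M-o(n^\nu)$ uniformly in $\eta$. So by (\ref{super}), for $\psi=\psi_c$,
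$$
\int\iota_\psi\,d\mu_\psi=\iota_\psi(\omega_\psi)\ge n^{-\nu}\log M-o(1).
$$
But $\iota_\psi\le n^{-\nu}\log M$ everywhere. By Markov's inequality $\iota_\psi\ge r-o(1)$ outside a set of measure $o(1)$, whence $r\le I^*$.
\end{proof}

Our last result shows that the dependence of the codes on $\eta$ in Theorem~\ref{main} cannot be removed in general.

\begin{proposition}
There is a totally ergodic stationary channel on $\Z$ with quantum capacity $\log2$ for which no positive rate is achieved by quantum codes independent of $\eta$.
\end{proposition}

\begin{proof}
An output site is a qubit. An input site is a qubit together with a three-level control system, which is measured and yields one of the letters $0,1,\#$. For each $n$ choose a finite $1/n$-net in the set of self-adjoint operators $H$ on $n$ qubits with $\|H\|\le1$ and $\|H\|_L\le1/n$. Give each pair $(n,H)$, with $H$ in the net, its own binary word $y$ of length at least $2n$. An occurrence of $\#y\#$ ending at the site $p$ is an {\it instruction} of range $n$ to apply $e^{iH}$ to the qubits $p+1,\dots,p+n$.

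If instructions of ranges $n$ and $n'$ end at $p<p'$ and act on a common qubit, then $n>p'-p>2n'$. Let $\Lambda^{(N)}$ carry out the instructions of range at most $N$ in order of increasing range, and discard the controls. As a map $\B\to\A$ it is a homomorphism commuting with translations. If $b$ acts on one qubit, then $\|[e^{iH},b]\|\le\|b\|/n$ for an instruction of range $n$. Therefore
$$
\|\Lambda^{(N')}(b)-\Lambda^{(N)}(b)\|\le2\|b\|/N\qquad\text{for }N'>N.
$$
So the maps $\Lambda^{(N)}$ converge pointwise to an equivariant homomorphism $\Lambda$, which is consequently totally ergodic. When all controls are $\#$ it is the identity on the qubits. By Theorem~\ref{erg} its quantum capacity is at least $\log2$, and it cannot be larger since the outputs are qubits.

Let $\eta_0$ have control $\#$ and qubit $|0\rangle$ at all sites outside $V_n$. Let $\eta_H$ be the same, except that the instruction $(n,H)$ ends at the site $-1$. All other instructions have their words in $V_n$, so they have smaller range and are carried out first. Thus
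$$
\Lambda_{n,\eta_H}(\rho)=e^{iH}\Lambda_{n,\eta_0}(\rho)e^{-iH}.
$$

Suppose a quantum code $(\E,\D)$ of size $M\ge e^{nr}$, $r>0$, has error at most $\eps\le1/4$ for all $\eta$. Let $\rho_u$ be the outputs of $\Lambda_{n,\eta_0}\E$ on an orthonormal basis, and $\bar\rho$ their average. By the inequalities of Holevo and Fano, $S(\bar\rho)-M^{-1}\sum_uS(\rho_u)\ge nr/2$ for large $n$. By (\ref{ent}) and convexity there are basis vectors $u,v$ with $\|\rho_u-\rho_v\|_{W_1}\ge cn$, where $c\in(0,1]$ depends only on $r$. So there is a traceless $H_0$ with $\|H_0\|_L\le1$, hence $\|H_0\|\le n$, and $\tr H_0(\rho_u-\rho_v)\ge cn$. Take $H$ in the net within $1/n$ of $cH_0/2n$. Expanding the exponential of $icH_0/2n$ to first order, we get
\begin{equation}\label{gap}
|\tr e^{iH}(\rho_u-\rho_v)|\ge c^2/4-2/n.
\end{equation}

Let $W$ and $U$ be Stinespring isometries of $\Lambda_{n,\eta_0}\E$ and $\D$. For $Y=1$ or $Y=e^{iH}$ and any unit vector $\phi$, the vector $UYW\phi$ is within $\sqrt\eps$ of a vector $\phi\otimes\chi^Y_\phi$ with $\|\chi^Y_\phi\|\le1$. Using this for $u$, $v$ and $(u+v)/\sqrt2$ gives $\|\chi^Y_u-\chi^Y_v\|=O(\sqrt\eps)$. For $Y=e^{iH}$ we have
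$$
\tr e^{iH}\rho_u=\langle UWu,UYWu\rangle=\langle\chi^1_u,\chi^Y_u\rangle+O(\sqrt\eps),
$$
and similarly for $v$. So the left side of (\ref{gap}) is $O(\sqrt\eps)$, with an absolute constant. This is impossible if $\eps$ is small in terms of $r$ and $n$ is large.
\end{proof}

\end{document}
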